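# A short proof that additivity on ℝⁿ is distribution-free testable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleming and Yoshida proved that additivity of a measurable function $f:\mathbb R^n\to\mathbb R$ has a one-sided distribution-free tester whose query complexity does not depend on $n$. We give a self-contained one-page proof with the optimal bound $O(1/\varepsilon)$. The tester checks the single identity $f(x+tp)=f(x)+tf(p)$, where $p$ comes from the unknown distribution and $(x,t)$ is Gaussian. We show that the identity fails with probability at least the distance from $f$ to the linear functions. The proof uses no self-correction and no Gaussian estimates.

## 1. Introduction

### The model

We use the definitions of Fleming and Yoshida [FY, §1]. A tester is given $\varepsilon\in(0,1)$ and query access to a measurable function $f:\mathbb R^n\to\mathbb R$. It can sample from the standard Gaussian and from an unknown distribution $\mathcal D$ on $\mathbb R^n$.

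The function $f$ is *$\varepsilon$-far* from a property if $\Pr_{p\sim\mathcal D}[f(p)\ne g(p)]>\varepsilon$ for every measurable $g$ with that property. A *one-sided distribution-free tester* always accepts inputs with the property, and rejects $\varepsilon$-far inputs with probability at least $2/3$. A function is *additive* if $f(x+y)=f(x)+f(y)$ for all $x,y$. It is *linear* if also $f(cx)=cf(x)$ for all real $c$.

### Previous results

The main theorem of [FY] is a one-sided distribution-free tester for additivity with $O(\frac1\varepsilon\log\frac1\varepsilon)$ queries. The same paper extends it to linearity when $f$ is continuous. Arora, Bhattacharyya, Fleming, Kelman and Yoshida [ABFKY] generalized the method to polynomials. Arora, Kelman and Meir [AKM] simplified the tester and obtained the optimal bound $O(1/\varepsilon)$. Theirs is the simplest earlier treatment I know.

These proofs adapt the self-correction method of Blum, Luby and Rubinfeld [BLR]. For additivity, the steps are:

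1. Test three auxiliary identities on Gaussian points.
2. Define a corrected function $g$ on a small ball by majority vote, and use total variation estimates to show that the majority is large.
3. Prove that $g$ is additive on the ball.
4. Extend $g$ additively to $\mathbb R^n$.
5. Compare $f$ with $g$ on samples from $\mathcal D$, rescaling each sample into the ball.

The improvement in [AKM] is in step 5.

### What is new

We replace all five steps by a direct analysis of one identity.

> **The tester.** Let $m=\lceil(\ln 3)/\varepsilon\rceil$. Independently draw $x\sim\mathcal N(0,I_n)$, $t\sim\mathcal N(0,1)$, and $m$ points $p\sim\mathcal D$. Accept if and only if each of the $m$ points satisfies
> $$f(x+tp)=f(x)+t\,f(p).\tag{1}$$

The scalar $t$ can be taken to be a coordinate of a second Gaussian sample.

**Theorem.** *Let $f:\mathbb R^n\to\mathbb R$ be measurable, let $\mathcal D$ be any distribution on $\mathbb R^n$, and put*
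$$\beta=\sup_{\ell\text{ linear}}\ \Pr_{p\sim\mathcal D}[f(p)=\ell(p)].$$

*(a) If $f$ is additive, then (1) holds for all $x,t,p$.*

*(b) For almost every $(x,t)\in\mathbb R^{n+1}$, we have $\Pr_{p\sim\mathcal D}[(1)\text{ holds}]\le\beta$.*

**Corollary.** *The algorithm above is a nonadaptive one-sided distribution-free tester for additivity, and also for linearity. It makes $2\lceil(\ln3)/\varepsilon\rceil+1$ queries.*

*Proof.* By (a), additive inputs are always accepted. Linear functions are measurable and additive, so if $f$ is $\varepsilon$-far from either property, then $\beta\le1-\varepsilon$. Given $(x,t)$, the $m$ checks are independent. By (b), they all pass with probability at most $(1-\varepsilon)^m\le1/3$. ∎

The corollary contains both testing theorems of [FY], with the query bound of [AKM] and with no continuity assumption. The order $O(1/\varepsilon)$ is not new. The contributions are the proof and the lossless bound (b), which to my knowledge have not appeared before.

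The only measure theory we use is Fubini's theorem and the regularity of Lebesgue measure. Two classical facts are reproved in full:

- Lemma 1 goes back to Steinhaus [Ste]. Its proof follows Stromberg [Str].
- Part (a) is the theorem of Fréchet, Banach and Sierpiński that measurable additive functions are linear.

Applying Steinhaus's theorem to functional equations is an old idea; see [Re] for the history of Cauchy's equation. Testing along random lines is familiar over finite fields [RS].

Section 2 is the whole proof. The appendices are not needed for it. Appendix A gives a variant that, like the tester of [FY], also accepts nonmeasurable additive functions, although these lie outside the model. Appendix B reproves the sample lower bound of [FY].

## 2. Proof of the theorem

We take "measurable" to mean Borel; Remark 1 covers completed measures. Let $\lambda$ denote Lebesgue measure and $\gamma$ the standard Gaussian measure. They have the same null sets.

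**Lemma 1 (Steinhaus).** *Let $A\subseteq\mathbb R^d$ have positive measure and let $v_1,\dots,v_k\in\mathbb R^d$. For every real $\delta$ sufficiently close to $0$, there is $z\in A$ such that $z+\delta v_j\in A$ for all $j$.*

*Proof.* Choose a compact $K\subseteq A$ with $\lambda(K)>0$ and an open $U\supseteq K$ with $\lambda(U\setminus K)<\lambda(K)/k$. By compactness, $K+\delta v_j\subseteq U$ for all $j$ once $|\delta|$ is small. Each set $\{z\in K: z+\delta v_j\notin K\}$ is then a translate of a subset of $U\setminus K$. So these $k$ sets cannot cover $K$. ∎

For $p\in\mathbb R^n$, let
$$E_p=\{(x,t)\in\mathbb R^{n+1}: f(x+tp)=f(x)+tf(p)\}.$$
The key observation is that the move $(x,t)\mapsto(x+sp,\,t-s)$ does not change $x+tp$. Hence such a move between two points of $E_p$ changes $f(x)$ by exactly $sf(p)$. We use these moves to take $x$ around a small closed polygon.

**Lemma 2.** *Suppose that $E_{p_1}\cap\dots\cap E_{p_k}$ has positive measure. If $\sum_j a_jp_j=0$ for real numbers $a_j$, then $\sum_j a_jf(p_j)=0$.*

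*Proof.* Apply Lemma 1 to the intersection, with $v_j=\sum_{i\le j}a_i\,(p_i,-1)$. We obtain $\delta>0$ and points $(x_0,t_0),\dots,(x_k,t_k)$ of the intersection such that
$$x_j=x_{j-1}+\delta a_jp_j,\qquad t_j=t_{j-1}-\delta a_j .$$
Thus $x_j+t_jp_j=x_{j-1}+t_{j-1}p_j$. Both pairs lie in $E_{p_j}$, so applying $f$ gives
$$f(x_j)+t_jf(p_j)=f(x_{j-1})+t_{j-1}f(p_j).$$
That is, $f(x_j)-f(x_{j-1})=\delta a_jf(p_j)$. Sum over $j$. Since $x_k=x_0$, we get $0=\delta\sum_ja_jf(p_j)$. ∎

**Proof of (b).** The triples $(p,x,t)$ satisfying (1) form a Borel set, so $q(z)=\Pr_{p\sim\mathcal D}[z\in E_p]$ is a Borel function of $z\in\mathbb R^{n+1}$. Suppose that $Z=\{z:q(z)>\beta\}$ has positive measure.

Choose linearly independent $p_1,\dots,p_k$, with $k\in\{0,\dots,n\}$ as large as possible, such that
$$F=Z\cap E_{p_1}\cap\dots\cap E_{p_k}$$
has positive measure. By linear independence, there is a linear function $\ell$ with $\ell(p_j)=f(p_j)$ for all $j$.

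Let $p$ be any point with $\gamma(F\cap E_p)>0$. By maximality of $k$, we can write $p=\sum_ja_jp_j$. Lemma 2, applied to $p_1,\dots,p_k,p$, gives $f(p)=\sum_ja_jf(p_j)=\ell(p)$.

So $\gamma(F\cap E_p)=0$ whenever $f(p)\ne\ell(p)$. By Fubini's theorem,
$$\beta\,\gamma(F)<\int_F q\,d\gamma=\mathbb E_{p\sim\mathcal D}\,\gamma(F\cap E_p)\le\gamma(F)\Pr_{p\sim\mathcal D}[f(p)=\ell(p)]\le\beta\,\gamma(F),$$
a contradiction. ∎

**Proof of (a).** Fix $p$, and choose $M$ so that $A=\{|f|\le M\}$ has positive measure. By Lemma 1, for each $s$ near $0$ there is $z$ with $z,z+sp\in A$. Hence $|f(sp)|=|f(z+sp)-f(z)|\le2M$.

The additive function $h(s)=f(sp)-sf(p)$ is therefore bounded near $0$. It vanishes on $\mathbb Q$, so every rational is a period of $h$, and $h$ is bounded everywhere. Since $h(js)=jh(s)$ for every integer $j$, we get $h=0$. Thus $f(x+tp)=f(x)+f(tp)=f(x)+tf(p)$. ∎

## 3. Remarks

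1. **Completed measures.** Suppose $f$ is measurable only for the completions of $\lambda$ and $\mathcal D$. The proof of (a) is unchanged. For (b), replace $f$ by a Borel function equal to it $(\lambda+\mathcal D)$-almost everywhere. Each query point has either the law $\mathcal D$ or a Lebesgue density, so almost surely no answer changes.

2. **Sharpness.** By (b), one three-query check rejects with probability at least $1-\beta$, the distance from $f$ to the linear functions. Equality holds when $f$ is the indicator of $\{0\}$, where both quantities equal $\mathcal D(\{0\})$.

3. **Other distributions.** The Gaussian plays no special role. By (b), the tester works for any distribution of $(x,t)$ that has a density.

## Appendix A. Accepting nonmeasurable additive functions

A nonmeasurable additive function need not satisfy (1). If such functions must also be accepted, the following variant does so with $O(1/\varepsilon)$ queries. Unlike Section 2, it follows the self-correction outline of [BLR, FY, AKM], which we shorten by using one auxiliary identity instead of three.

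For a standard Gaussian $x$, a vector $u$ and a measurable set $A$,
$$|\Pr[x+u\in A]-\Pr[x\in A]|\le\|u\|.\tag{2}$$
Indeed, the difference is largest on the half-space where one density exceeds the other. There it equals $\Pr[|\mathcal N(0,1)|\le\|u\|/2]$.

Let $r=1/20$. In one round, independently draw standard Gaussians $x,y$ and $p\sim\mathcal D$. Put $k=\lfloor\|p\|/r\rfloor+1$ and check that
$$f(x+y)=f(x)+f(y)\qquad\text{and}\qquad f(p)=k\,\big(f(x+p/k)-f(x)\big).$$
Every additive function passes, whether measurable or not.

**Proposition.** *If $f$ is measurable and $\varepsilon$-far from linear, one round rejects with probability at least $\varepsilon/20$. Hence $\lceil40/\varepsilon\rceil$ rounds suffice.*

*Proof.* We may assume that the first check fails with probability at most $r$. Let $\|u\|\le r$. By (2),
$$f(x+u)+f(y)=f(x+u+y)=f(x)+f(y+u)$$
except with probability at most $4r$. Fixing a suitable $y$ gives a number $g(u)$ such that
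$$\Pr_x[f(x+u)-f(x)\ne g(u)]\le4r.\tag{3}$$

Suppose $\|u\|,\|v\|,\|u+v\|\le r$. By (2) and (3), the three equations
$$\begin{aligned}f(x+u)-f(x)&=g(u),\\ f(x+u+v)-f(x+u)&=g(v),\\ f(x+u+v)-f(x)&=g(u+v)\end{aligned}$$
hold together with probability at least $1-13r>0$. So $g(u+v)=g(u)+g(v)$.

Define $G(p)=k\,g(p/k)$ for any positive integer $k\ge\|p\|/r$. Two choices $j,k$ give the same value, namely $jk\,g(p/(jk))$. Using a common large $k$ shows that $G$ is additive.

Choose $M$ with $\Pr[|f(x)|>M]\le r$. For $\|u\|\le r$, with probability at least $1-7r>0$ we have both $|f(x)|,|f(x+u)|\le M$ and $g(u)=f(x+u)-f(x)$. So $|G(u)|\le2M$. The second paragraph of the proof of (a) now shows that $G$ is linear.

Therefore $\Pr_p[f(p)\ne G(p)]>\varepsilon$. By (3), the second check rejects each such $p$ with probability at least $4/5$. ∎

## Appendix B. The sample lower bound

The remaining theorem of [FY] says that a tester which sees $f$ only at sampled points needs $\Omega(n)$ samples, even for $\mathcal D=\mathcal N(0,I_n)$. Their proof perturbs a random linear function by independent noise at every point. A constant perturbation is enough.

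Let $w\sim\mathcal N(0,I_n)$ and $\delta>0$. The function $\langle w,x\rangle$ is linear, while $\langle w,x\rangle+\delta$ agrees with each linear function only on a null set. Let $X$ be the matrix whose rows are $n$ samples; it is almost surely invertible. The observed values are $Xw$ in the first case and $X(w+\delta X^{-1}\mathbf 1)$ in the second.

By (2), the two acceptance probabilities differ by at most $\mathbb E\min(1,\delta\|X^{-1}\mathbf 1\|)$. By dominated convergence, this is less than $1/3$ for small $\delta$. So more than $n$ samples are needed.
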